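\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\bl}{\overline{\lambda}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Sharp boundary regularity of optimal weights for Laplace and Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
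\maketitle

\begin{abstract}
We study the measures that maximize a weighted Laplace or Steklov eigenvalue on a domain of dimension $d$. On a Lipschitz domain, we prove that every maximizer is induced by a harmonic map with a finite-dimensional target. When the boundary is smooth, Steklov maximizers are smooth and positive outside a set of dimension at most $d-7$, and Laplace maximizers are smooth at all boundary points outside a set of dimension at most $d-8$. Both bounds are attained. In particular, all optimal weights are smooth up to the boundary if $d\le 6$. We also remove the spectral gap hypothesis from Vinokurov's first-variation formula.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Optimal weights on domains with boundary}

Fix a Riemannian manifold $(M,g)$ of dimension $d\ge2$ and a bounded connected Lipschitz domain $\Omega\subset M$ with $\partial\Omega\ne\varnothing$. We write $\Delta=\dd^*\dd$ and $E[u]=\int_\Omega|\dd u|^2$. For a nonzero nonatomic Radon measure $\mu\ge0$ on $\bO$, put
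\[
\lambda_k(\mu)=\inf_{V}\sup_{\varphi\in V\setminus\{0\}}
\frac{\int_\Omega|\dd\varphi|^2}{\int\varphi^2\,\dd\mu},
\qquad \bl_k(\mu)=\mu(\bO)\lambda_k(\mu),
\]
where $V$ runs over the $(k+1)$-dimensional spaces of Lipschitz functions. We maximize $\bl_k$, $k\ge1$, among the measures carried by a set $X$. The \emph{Laplace problem} is the case $X=\bO$, and the \emph{Steklov problem} is the case $X=\partial\Omega$. Maximizers will be rescaled so that $\lambda_k(\mu)=1$.

Our starting point is the following result of Vinokurov \cite[Theorems 1.1 and 1.6, Proposition 2.9]{V3}. Every maximizer $\mu$ of either problem defines a bounded bilinear form on $H^1(\Omega)$, and there is a map $u\in H^1(\Omega,\ell^2)$ such that
\begin{equation}\label{eq:pair}
\Delta u=u\mu\ \text{ in }H^1(\Omega)^*,\qquad |u|\le1\ \text{ in }\Omega,\qquad |u|=1\ \text{ a.e.\ on }X.
\end{equation}
In the Laplace problem, $u$ is a harmonic map into the unit sphere of $\ell^2$ and $\mu=|\dd u|^2$. In the Steklov problem, $u$ is a free boundary harmonic map into the unit ball and $\mu=|\dn u|$. For $d\ge3$, maximizers always exist \cite[Corollaries 1.9 and 1.11]{V3}.

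Let $\sing u\subset\bO$ be the closed set of points near which $u$ is not continuous. On closed manifolds, the target is finite dimensional and $\dim\sing u\le d-7$ \cite{V1}; the case $k=1$, $d\le5$ goes back to Karpukhin and Stern \cite{KS}. The same bound holds in the interior of a domain \cite{V3}. At the boundary, \cite{V3} obtains smoothness and a finite-dimensional target for smooth $\Omega$ if $H^1(\Omega)\to L^2(\mu)$ is compact (see also \cite{AS}), and for the Steklov problem if $d=2$. The compactness assumption can fail for maximizers. The general case is left open in \cite[Remark 1.4]{V1} and \cite[Remarks 1.3 and 1.7]{V3}, and we settle it here.

Below, $\dim$ denotes Hausdorff dimension, and a set of negative dimension is empty.

\begin{theorem}\label{thm:laplace}
Let $\mu$ be a maximizer of the Laplace problem, and let $u$ satisfy \eqref{eq:pair}.
\begin{enumerate}
\item[(i)] The $k$th eigenspace of $\mu$ is finite dimensional, so $u$ takes values in a finite-dimensional sphere. Moreover, $\Hm^{d-2}(\sing u)=0$.
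\item[(ii)] If $\partial\Omega$ is smooth, then $u$ and $\mu$ are smooth on $\bO\setminus\sing u$, and
\[
\dim\sing u\le d-7,\qquad \dim(\sing u\cap\partial\Omega)\le d-8.
\]
For $d=7$, $\sing u$ is a finite subset of $\Omega$. For $d=8$, $\sing u\cap\partial\Omega$ is finite.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:steklov}
Let $\mu$ be a maximizer of the Steklov problem, and let $u$ satisfy \eqref{eq:pair}.
\begin{enumerate}
\item[(i)] The $k$th eigenspace of $\mu$ is finite dimensional, so $u$ takes values in a finite-dimensional ball. Moreover, $\sing u\subset\partial\Omega$ and $\Hm^{d-2}(\sing u)=0$.
\item[(ii)] If $\partial\Omega$ is smooth, then $u$ is smooth on $\bO\setminus\sing u$, the density of $\mu$ is smooth and positive on $\partial\Omega\setminus\sing u$, and
\[
\dim\sing u\le d-7.
\]
For $d=7$, $\sing u$ is finite.
\end{enumerate}
\end{theorem}

For comparison, the general theory of energy minimizers with a free boundary and a finite-dimensional target gives the bound $d-3$ \cite{DS,HL}. Millot and Pegon \cite{MP} improved it to $d-4$ for flat boundaries mapped into spheres of dimension at least two. Together with the existence results quoted above, our theorems give

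\begin{corollary}
Let $\partial\Omega$ be smooth and $3\le d\le6$. For every $k\ge1$, both problems have maximizers, and every maximizer is smooth up to the boundary. Every Steklov maximizer has a strictly positive density.
\end{corollary}

None of the bounds in parts (ii) can be lowered.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Let $d\ge7$ and $\Omega=\Sph^7_+\times F$, where $F$ is a sufficiently small flat torus of dimension $d-7$. Write points of $\partial\Sph^7_+$ as $(x,y)\in\R^6\times\R$. The weight $\frac{15}{8}|x|^{-1}$ is a Steklov maximizer for $k=2$. Its singular set has dimension $d-7$.
\item[(ii)] Let $d\ge8$ and $\Omega=\Sph^7\times F$, where $F$ is a sufficiently small Euclidean ball of dimension $d-7$. Write points of $\Sph^7$ as $(x,y)\in\R^7\times\R$. The weight $6|x|^{-2}$ is a Laplace maximizer for $k=2$. Its singular set has dimension $d-7$ and meets $\partial\Omega$ in a set of dimension $d-8$.
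\end{enumerate}
\end{theorem}

Part (ii) is a simple consequence of the corresponding result for $\Sph^7$ in \cite{V1}. Part (i) is modeled on that result but needs a separate proof.

\begin{remark}
In Theorems~\ref{thm:laplace} and~\ref{thm:steklov}, maximality enters only through \eqref{eq:pair} and the finiteness of the index of
\[
Q(\varphi)=\int_\Omega|\dd\varphi|^2-\int\varphi^2\,\dd\mu .
\]
This index is at most $k$ when $\lambda_k(\mu)=1$. The theorems therefore apply to local maximizers as well. On the other hand, \cite[Theorem 1.1]{V3} allows domains with merely continuous boundary. We do not know whether the target is finite dimensional in that generality.
\end{remark}

\subsection{Liouville theorems for stable cones}

Singularities are modeled on $0$-homogeneous solutions of \eqref{eq:pair} on $\R^m$ or on the closed half-space $\R^m_+$ for which $Q\ge0$ on compactly supported functions. We call them \emph{stable cones}. The dimension bounds come from the next result.

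\begin{theorem}\label{thm:cones}
A stable cone is constant in each of the following cases:
\begin{enumerate}
\item[(a)] the Laplace problem on $\R^m$ with $m\le6$;
\item[(b)] the Laplace problem on $\R^m_+$ with $m\le7$;
\item[(c)] the Steklov problem on $\R^m_+$ with $m\le6$.
\end{enumerate}
\end{theorem}

Part (a) is known \cite{SU2,V1}, and reflection then gives (b) for $m\le6$. The new statements are (b) for $m=7$, and (c). We test stability with maps built from the mean value of the cone. Test fields of this kind were used for interior regularity by Li \cite{Li}, and the unweighted case of \eqref{eq:weighted} is a version of \cite[Proposition 2.6]{Li}. For (b), we add a weight and combine the resulting inequality with stationarity. For (c), we construct a test map adapted to the Steklov spectrum of the hemisphere.

We prove that the target is finite dimensional before taking any blow-up, so that compactness is needed only for maps into $\R^N$. That proof adapts the work of Fischer-Colbrie \cite{FC} and Devyver \cite{Dev} on Schr\"odinger operators of finite index; see also \cite{BC}.

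\subsection{The first-variation formula without a spectral gap}

The characterization \eqref{eq:pair} rests on a formula for the Clarke subdifferential of
\[
\lambda_k(S)=\sup_{\dim V=k}\ \inf_{x\in V,\ \|x\|=1}\langle Sx,x\rangle
\]
on the space of bounded self-adjoint operators on a Hilbert space $H$. In \cite[Theorem 1.14]{V3}, this formula is proved when $\lambda_k(S)<\lambda_{k-1}(S)$. It is also known for isolated eigenvalues of finite multiplicity \cite[Proposition 2.4]{V3}. A short argument, independent of the rest of the paper, covers all cases.

\begin{theorem}\label{thm:clarke}
Let $S$ be bounded and self-adjoint, $1\le k\le\dim H$, and $\lambda=\lambda_k(S)$. Denote by $E_\eps$ the spectral subspace of $S$ for $(\lambda-\eps,\lambda]$. Then
\[
\partial_c\lambda_k(S)=\bigcap_{\eps>0}\overline{\operatorname{co}}^{\,w^*}\{x\otimes x : x\in E_\eps,\ \|x\|=1\},
\]
where $x\otimes x$ is the functional $T\mapsto\langle Tx,x\rangle$.
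\end{theorem}

\section{Preliminaries}

\subsection{Pairs and stability}

For a relatively open set $U\subset\bO$, let $H^1_c(U)$ consist of the $H^1$ functions with compact support in $U$. They need not vanish on $\partial\Omega$. A \emph{pair} on $U$ consists of a map $u\in H^1_{\rm loc}(U,\ell^2)$ and a measure $\mu\ge0$ on $X\cap U$ such that $\mu$ is locally a bounded form on $H^1$ and \eqref{eq:pair} holds in $U$, with test functions in $H^1_c(U)$. The pair is \emph{stable} on $U$ if $Q\ge0$ on $H^1_c(U)$. On vector-valued maps, $Q$ is summed over the components. We use the same terms on half-spaces and hemispheres and, for the Laplace problem, on manifolds without boundary.

Sobolev functions are integrated against $\mu$ by approximation with Lipschitz functions. This respects Lipschitz compositions and products of bounded functions. In the Steklov case, a function with zero trace is a limit of functions vanishing near $\partial\Omega$, so it vanishes $\mu$-a.e. Hence, in both cases, a bounded $H^1$ map of unit length on $X$ has unit length $\mu$-a.e.

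Let $\varphi$ and $\eta$ be compactly supported Lipschitz functions. Testing \eqref{eq:pair} with $\varphi u$ gives
\begin{equation}\label{eq:mu}
\int\varphi\,\dd\mu=\int\varphi|\dd u|^2+\frac12\int\langle\dd\varphi,\dd|u|^2\rangle .
\end{equation}
In particular, $u$ determines $\mu$. The product rule gives
\begin{equation}\label{eq:ims}
Q(\eta f)=Q(f,\eta^2f)+\int|\dd\eta|^2|f|^2 .
\end{equation}
Since $Q(u,\cdot)=0$, it follows that for every constant vector $a$,
\begin{equation}\label{eq:shift}
Q(\eta(u-a))=\int|\dd\eta|^2|u-a|^2+\int\eta^2(a\cdot u-|a|^2)\,\dd\mu .
\end{equation}

\begin{lemma}\label{lem:stable}
Let $(u,\mu)$ be stable on $U$.
\begin{enumerate}
\item[(a)] For every unit vector $a$ and every $\eta\in H^1_c(U)$,
\begin{equation}\label{eq:cacc}
\int\eta^2|\dd u|^2\le6\int|\dd\eta|^2|u-a|^2 .
\end{equation}
\item[(b)] If $\partial\Omega$ is smooth, then $u$ is stationary. That is, for every smooth field $Y$ compactly supported in $U$ and tangent to $\partial\Omega$,
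\begin{equation}\label{eq:stat}
\int\Big(|\dd u|^2\operatorname{div}Y-2\sum_i\dd u(\nabla_{e_i}Y)\cdot\dd u(e_i)\Big)=0,
\end{equation}
where $(e_i)$ is an orthonormal frame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By density, we may take $\eta$ Lipschitz. By \eqref{eq:pair} and \eqref{eq:mu}, the last term of \eqref{eq:shift} equals
$-\int\eta^2|\dd u|^2-\frac12\int\langle\dd\eta^2,\dd|u-a|^2\rangle$. Stability therefore gives
\[
\int\eta^2|\dd u|^2\le\int|\dd\eta|^2|u-a|^2+2\int|\eta||\dd\eta||u-a||\dd u|,
\]
and Young's inequality yields \eqref{eq:cacc}.

(b) We argue as in \cite[Lemma 5.5]{V1}. Let $v$ be bounded, with $|v|=1$ on $X$ and $v-u\in H^1_c(U)$. Then $2u\cdot(v-u)=-|v-u|^2$ $\mu$-a.e., so $E[v]-E[u]=Q(v-u)\ge0$. Apply this to the composition of $u$ with the flow of $Y$ and differentiate.
\end{proof}

\begin{lemma}\label{lem:index}
Let $(u,\mu)$ be a pair on $\bO$ with $Q$ of finite index. Let $Z\subset\bO$ be compact, with $\Hm^{d-2}(Z)<\infty$.
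\begin{enumerate}
\item[(a)] The pair is stable on a neighborhood of $Z$. In particular, it is stable near every point.
\item[(b)] There are a compact set $K\subset\bO\setminus Z$ and $C>0$ such that $Q(\varphi)+C\int_K\varphi^2\ge0$ for all $\varphi\in H^1(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Z$ has zero capacity \cite[Chapter 4]{EG}, so Lipschitz functions vanishing near $Z$ are dense in $H^1(\Omega)$. Thus $Q$ has a negative subspace of maximal dimension whose elements all vanish on a neighborhood $U_0$ of $Z$. Every $\varphi\in H^1_c(U_0)$ is $Q$-orthogonal to this subspace, and maximality forces $Q(\varphi)\ge0$.

For (b), cover $\bO\setminus U_0$ by stable open sets $U_1,\dots,U_l$ disjoint from $Z$. Choose Lipschitz functions $\eta_i\ge0$ supported in $U_i$ with $\sum_{i\ge0}\eta_i^2=1$. By \eqref{eq:ims},
\[
Q(\varphi)+\sum_i\int|\dd\eta_i|^2\varphi^2=\sum_iQ(\eta_i\varphi)\ge0.
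\]
Take $K=\bigcup_{i\ge1}\supp\eta_i$.
\end{proof}

\subsection{Elliptic estimates}\label{sec:elliptic}

We flatten $\partial\Omega$ by finitely many bi-Lipschitz charts, in which the metric is measurable and uniformly elliptic. Let $D_r(x)$ be the intersection of the coordinate ball $B_r(x)$ with $\{x_d\ge0\}$, and put
\[
e(x,r)=r^{2-d}\int_{D_r(x)}|\dd u|^2 .
\]
Call $D_r(x)$ \emph{standard} if it is an interior ball or if $x$ lies on the flat boundary.

Consider a uniformly elliptic equation in divergence form on a standard ball. A solution with zero Neumann or Dirichlet data on the flat part extends by even or odd reflection. We may therefore use the following facts \cite[Chapter 8]{GT}, with constants depending only on $d$, the ellipticity and the radii.
\begin{itemize}
\item For homogeneous equations, the $C^{0,\alpha}$ and $H^1$ norms on a smaller ball are bounded by the $L^2$ norm. Summing squares over components extends this to $\ell^2$-valued solutions.
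\item In the Neumann case, homogeneous equations satisfy the maximum principle and the Harnack inequality.
\item If $\Delta\zeta=h$ with $|h|\le1$, and $\zeta=0$ on the curved part, then $|\zeta|\le C$. For $\ell^2$-valued $h$, apply this to $a\cdot\zeta$ for all unit vectors $a$.
\end{itemize}
We also use one nonlinear fact \cite[Chapter VI]{Gia}: for a Lipschitz metric, a continuous $\R^N$-valued $H^1$ weak solution of a system with $|\Delta v|\le C|\dd v|^2$ is locally $C^{1,\alpha}$.

\subsection{The hemisphere}\label{sec:hemi}

Let $n\ge2$. Write points of $\Sph^n_+$ as $(\omega\sin\theta,\cos\theta)$, with $\omega\in\Sph^{n-1}$ and $\theta\in[0,\pi/2]$, and let $t=\cos\theta$. Divide the volume and boundary measures by $|\Sph^{n-1}|$, so that the equator has measure one.

The first nonzero Neumann eigenvalue of $\Sph^n_+$ is $n$. Its first nonzero Steklov eigenvalue belongs to the spherical harmonics of degree one in $\omega$. The function
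\[
G(\theta)=(\sin\theta)^{1-n}\int_0^\theta\sin^{n-1}\tau\,\dd\tau
\]
satisfies $G'=1-(n-1)G\cot\theta$. Differentiating once more shows that $G(\theta)\omega$ is harmonic. Since $G'(\pi/2)=1$, that eigenvalue is
\begin{equation}\label{eq:sigma}
\sigma_n=\frac1{G(\pi/2)},\qquad
(\sigma_2,\dots,\sigma_6)=\Big(1,\ \frac4\pi,\ \frac32,\ \frac{16}{3\pi},\ \frac{15}8\Big).
\end{equation}

Next, $\psi=(1+t)^{-(n-2)/2}$ equals $1$ on the equator, and a direct computation gives
\begin{equation}\label{eq:psi}
\Delta\psi+\frac{n(n-2)}4\psi=0,\qquad \dn\psi=\frac{n-2}2\psi .
\end{equation}
Moreover, $\int\psi^2=\int_0^1\big(\frac{1-t}{1+t}\big)^{(n-2)/2}\dd t\le\frac2n$. With $b=(n-1)^2/4$, we obtain
\begin{equation}\label{eq:beta}
\beta:=\int\big(|\dd\psi|^2+b\psi^2\big)=\frac{n-2}2+\frac14\int\psi^2\le\frac{(n-1)^2}{2n}.
\end{equation}
For $n=2,3,4,5$, the last bound is $\frac14,\frac23,\frac98,\frac85$. Comparing with \eqref{eq:sigma}, we find
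\begin{equation}\label{eq:key}
b<n\quad\text{and}\quad\beta<\sigma_n\qquad\text{for }2\le n\le5 .
\end{equation}

Finally, let $\ell$ be a linear function of norm one on $\R^{n+1}$, so that $\nabla^2\ell=-\ell g$ on the sphere. If $Y=h(\ell)\nabla\ell$ is tangent to the equator, then \eqref{eq:stat} on $\Sph^n_+$ reads
\begin{equation}\label{eq:statsphere}
\int\big((1-\ell^2)h'-(n-2)\ell h\big)|\dd u|^2=2\int h'\,|\dd u(\nabla\ell)|^2 .
\end{equation}

\section{Proofs of the main results}

\subsection{Lipschitz domains}

\subsubsection{Small-energy regularity}

\begin{lemma}\label{lem:decay}
There are $\theta\in(0,1/8)$ and $\eps_0>0$, depending only on $d$ and the ellipticity, with the following property. If a pair is stable on a standard ball $D_r(x)$ with $x\in X$ and $e(x,r)\le\eps_0$, then $e(x,\theta r)\le\frac12e(x,r)$.
\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $r=1$, and assume $\eps:=e(0,1)\le1$. Since $|u|=1$ on $X$, the Poincar\'e and trace inequalities provide a unit vector $a$ with $\|u-a\|_{H^1(D_1)}\le C\eps^{1/2}$. Put $w=u-(a\cdot u)a$ and $f=1-|u|^2$. Then
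\begin{equation}\label{eq:split}
u-a=w-\tfrac12fa-\tfrac12|u-a|^2a .
\end{equation}
Each term on the right has $H^1$ norm at most $C\eps^{1/2}$, and the last has $L^1$ norm at most $C\eps$.

By \eqref{eq:mu}, $\mu(D_{3/4})\le C\eps^{1/2}$. Stability, applied to a cutoff of $w$, gives $\int_{D_{3/4}}|w|^2\dd\mu\le C\eps$. Hence
\[
\int_{D_{3/4}}|w|\,\dd\mu\le C\eps^{3/4}.
\]

Let $w_0$ be harmonic in $D_{1/2}$, equal to $w$ on the curved part, with zero Neumann data on the flat part. Let $f_0$ be harmonic in $D_{1/2}$ and equal to $f$ on the whole boundary. In the Laplace case, $f=f_0=0$. In the Steklov case, $f_0$ vanishes on the flat part and $\Delta f=2|\dd u|^2$ in the interior. In both cases, $\Delta w=w\mu$. Test the equations for $w-w_0$ and $f-f_0$ with the bounded solutions $\zeta$ from Section~\ref{sec:elliptic}. By duality,
\[
\|w-w_0\|_{L^1(D_{1/2})}\le C\eps^{3/4},\qquad \|f-f_0\|_{L^1(D_{1/2})}\le C\eps .
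\]
Thus $u-a=v+R$ on $D_{1/2}$, where $v=w_0-\frac12f_0a$, $\|R\|_{L^1}\le C\eps^{3/4}$ and $\|R\|_{H^1}\le C\eps^{1/2}$. Nash's inequality, applied to $|R|$, gives
\[
\|R\|_{L^2}^2\le C\|R\|_{H^1}^{2d/(d+2)}\|R\|_{L^1}^{4/(d+2)}\le C\eps^{1+1/(d+2)} .
\]

The linear estimates give $|v(0)|^2\le C\eps$ and $|v(y)-v(0)|^2\le C\eps|y|^{2\alpha}$ on $D_{1/4}$. Since $w_0\perp a$ and $f_0(0)=0$, we have $v(0)\perp a$. Therefore $a+v(0)$ lies within $C\eps$ of a unit vector $a'$. By \eqref{eq:cacc},
\[
e(0,\theta)\le C\theta^{-d}\int_{D_{2\theta}}|u-a'|^2\le C\eps\big(\theta^{2\alpha}+\theta^{-d}\eps^{1/(d+2)}\big).
\]
Choose first $\theta$ and then $\eps_0$ small.
\end{proof}

\begin{proposition}\label{prop:eps}
There is $\eps_1>0$ such that, for a pair stable on a standard ball $D_r(p)$ with $p\in X$, the following hold. If $e(p,r)\le\eps_1$, then $u$ is H\"older continuous near $p$. If $u$ is continuous near $p$, then $e(p,s)\to0$ as $s\to0$.
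\end{proposition}

\begin{proof}
Suppose that $p$ is a boundary point. For small $\eps_1$, iteration of Lemma~\ref{lem:decay} gives $e(x,s)\le C\eps_1(s/r)^{2\gamma}$, with some $\gamma\in(0,\alpha]$, for all boundary points $x$ near $p$ and all $s\le r/2$.

Let $y$ be a nearby interior point, with height $y_d$ and projection $x$. For $y_d\le s\le r/4$, the same bound at $y$ follows from $D_s(y)\subset D_{2s}(x)$. For $s<y_d$, iterate Lemma~\ref{lem:decay} at $y$ in the Laplace case, and use the linear estimates in the Steklov case. Morrey's lemma now gives H\"older continuity. For interior $p$, only the interior iteration is needed.

The second assertion is \eqref{eq:cacc} with $a=u(p)$.
\end{proof}

\subsubsection{Theorems~\ref{thm:laplace}(i) and~\ref{thm:steklov}(i)}

By Lemma~\ref{lem:index}, the pair is stable near every point. Away from $X$, the map $u$ is harmonic and hence smooth. By Proposition~\ref{prop:eps}, each $p\in Z:=\sing u$ satisfies $\liminf_{r\to0}e(p,r)>0$. Since $|\dd u|^2\in L^1$, the density theorem \cite[Chapter 2]{EG} gives $\Hm^{d-2}(Z)=0$. In particular, $\bO\setminus Z$ is connected.

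It remains to show that $\ker Q=\{\varphi\in H^1(\Omega):\Delta\varphi=\varphi\mu\}$ is finite dimensional. Indeed, this space contains all components of $u$.

\emph{Step 1: local positive solutions.} Every $p\notin Z$ is the center of a standard ball $D_{4r}\subset\bO\setminus Z$ on which the pair is stable and $\Delta h=h\mu$ has a solution with $\frac12\le h\le1$. Take $h=u(p)\cdot u$ if $p\in X$, and $h=1$ otherwise. We then call $D_r$ a \emph{good} ball.

By \eqref{eq:cacc}, $\int\eta^2|\dd h|^2\le24\int|\dd\eta|^2$ for $\eta\in H^1_c(D_{4r})$. So multiplication by $h^{\pm1}$ is bounded on $H^1(D_s)$ for $s\le3r$. Testing the equation of $h$ with $hv\zeta$, first for Lipschitz $v$ and $\zeta$, gives
\begin{equation}\label{eq:ground}
Q(hv,h\zeta)=\int h^2\langle\dd v,\dd\zeta\rangle
\end{equation}
for $v,\zeta\in H^1(D_{3r})$ with $\zeta=0$ on the curved part.

\emph{Step 2: $|\varphi|$ is almost a solution.} Take $K$ and $C$ from Lemma~\ref{lem:index}(b), and enlarge $K$ so that it contains a good ball. The form $\widetilde Q(\varphi)=Q(\varphi)+C\int_K\varphi^2$ is nonnegative. Let $\varphi\in\ker Q$ and $\delta=\|\varphi\|_{L^2(K)}$. Then $\widetilde Q(|\varphi|)=\widetilde Q(\varphi)=C\delta^2$. The Cauchy--Schwarz inequality for $\widetilde Q$ gives
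\begin{equation}\label{eq:almost}
\big|Q(|\varphi|,\zeta)\big|\le C'\delta\|\zeta\|_{H^1}\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}

\emph{Step 3: propagation.} On a good ball, put $v=|\varphi|/h$. Let $v_0$ solve $\dd^*(h^2\dd v_0)=0$ in $D_{3r}$, with $v_0=v$ on the curved part and zero Neumann data on the flat part. By the maximum principle, $v_0\ge0$. By \eqref{eq:ground} and \eqref{eq:almost},
\[
\int h^2|\dd(v-v_0)|^2=Q\big(|\varphi|,h(v-v_0)\big)\le C\delta\|v-v_0\|_{H^1},
\]
so $\|v-v_0\|_{H^1(D_{3r})}\le C\delta$. For any $A\subset D_r$ of positive measure, the Harnack inequality gives $\|v_0\|_{H^1(D_r)}\le C\sup_{D_{2r}}v_0\le C_A\|v_0\|_{L^2(A)}$. Consequently,
\[
\|\varphi\|_{H^1(D_r)}\le C_A\big(\|\varphi\|_{L^2(A)}+\delta\big).
\]
Start from the good ball in $K$ and move along chains of overlapping good balls. Since $\bO\setminus Z$ is connected, every good ball $D$ satisfies
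\[
\|\varphi\|_{H^1(D)}\le C_D\|\varphi\|_{L^2(K)}\qquad\text{for all }\varphi\in\ker Q .
\]
Thus $\|\cdot\|_{L^2(K)}$ is a norm on $\ker Q$. Finitely many good balls cover $K$, so the unit ball of this norm is precompact by Rellich's theorem. Hence $\dim\ker Q<\infty$. \qed

\subsection{Smooth domains}

\subsubsection{Theorem~\ref{thm:cones}}

A $0$-homogeneous $H^1_{\rm loc}$ map is constant if $m\le2$. Let $n=m-1\ge2$ and $b=(n-1)^2/4$, and let $\phi$ be the restriction of $u$ to the unit hemisphere, or to the unit sphere in case (a). By \eqref{eq:mu}, $\mu$ is homogeneous: $\dd\mu=r^{n-2}\dd r\,\dd\nu$.

Testing with products $\xi(r)f$ shows that $(\phi,\nu)$ is a pair. The infimum of $\int\xi'^2r^n\dd r\big/\int\xi^2r^{n-2}\dd r$ over $C_c^\infty(0,\infty)$ is $b$, so stability gives
\begin{equation}\label{eq:link}
\int|f|^2\dd\nu\le\int\big(|\dd f|^2+b|f|^2\big)\qquad\text{for all }f\in H^1 .
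\end{equation}
The map $\phi$ is also stationary. To see this, apply \eqref{eq:stat} to fields $\xi(r)Y$ with $Y$ tangent to the spheres, and use $\partial_ru=0$.

\emph{The Laplace problem.} Here $\nu=|\dd\phi|^2$. Let $w=\eta^2$ be smooth and positive, with $\dn w=0$ on the equator, and put
\[
\rho=bw+|\dd\eta|^2-\tfrac12\Delta w .
\]
For any vector $a$, the equation and $|\phi|=1$ give
\[
\int w\,a\cdot\phi\,\dd\nu=\int\langle\dd w,\dd(a\cdot\phi)\rangle=-\frac12\int|\phi-a|^2\Delta w .
\]
Insert $f=\eta(\phi-a)$ in \eqref{eq:link} and use \eqref{eq:shift}. This yields $|a|^2\int w|\dd\phi|^2\le\int\rho|\phi-a|^2$. Since $|\phi|=1$, we have $|\phi-a|=|a||\phi-c|$ for $c=a/|a|^2$. Therefore
\begin{equation}\label{eq:weighted}
\int w|\dd\phi|^2\le\int\rho\,|\phi-c|^2
\end{equation}
for all $c\ne0$, and by continuity for $c=0$. We take for $c$ the mean value $\bar\phi$.

With $w=1$, the Poincar\'e inequality gives $n\int|\phi-\bar\phi|^2\le b\int|\phi-\bar\phi|^2$. By \eqref{eq:key}, this proves (a), and also (b) for $n\le5$.

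For $n=6$ on the hemisphere, take $w=1+t^2/2$. Since $\Delta t^2=14t^2-2$,
\begin{equation}\label{eq:rho}
\rho=\frac{27}4-\frac38t^2+\frac{t^2(1-t^2)}{4w}\le\frac{27}4-\frac{t^2}8 .
\end{equation}
Put $P=|\dd\phi(\nabla t)|^2$ and $R=|\dd_\omega\phi|^2$, where the latter uses the metric of the unit sphere $\Sph^5$. Then $(1-t^2)|\dd\phi|^2=P+R$. Formula \eqref{eq:statsphere} with $\ell=t$ and $h(t)=t$ gives $\int(1-5t^2)|\dd\phi|^2=2\int P$. Equivalently, $4\int|\dd\phi|^2=\int(3P+5R)$. Hence
\begin{equation}\label{eq:ident}
\int w|\dd\phi|^2=\frac32\int|\dd\phi|^2-\frac12\int(P+R)=\frac12\int|\dd\phi|^2+\frac14\int P+\frac34\int R .
\end{equation}

Write $\phi-\bar\phi=\phi_0+\phi_1$, where $\phi_0$ depends only on $t$ and $\phi_1$ has mean zero on each parallel. This splitting is orthogonal in $L^2$ and for the Dirichlet form. The even extension of $\phi_0$ to $\Sph^6$ is orthogonal to all spherical harmonics of degree at most one. So
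\[
\int|\dd\phi_0|^2\ge14\int|\phi_0|^2,\qquad \int|\dd\phi_1|^2\ge6\int|\phi_1|^2,\qquad \int R\ge5\int|\phi_1|^2 .
\]
By \eqref{eq:ident},
\[
\int w|\dd\phi|^2\ge7\int|\phi_0|^2+\frac{27}4\int|\phi_1|^2\ge\frac{27}4\int|\phi-\bar\phi|^2 .
\]
Together with \eqref{eq:weighted} and \eqref{eq:rho}, this forces $\int t^2|\phi-\bar\phi|^2=0$. This proves (b).

\emph{The Steklov problem.} Let $2\le n\le5$, and normalize all measures as in Section~\ref{sec:hemi}. Testing the equation with $\phi$ and with constants gives
\[
E:=\int|\dd\phi|^2=\nu(\Sph^{n-1}),\qquad \int\phi\,\dd\nu=0 .
\]
The average of $\phi$ over parallels is a rotationally symmetric harmonic map on the hemisphere, hence a constant. Write it as $sa$, with $|a|=1$ and $0\le s\le1$. Then $\tilde\phi=\phi-sa$ has mean zero on every parallel. The Neumann and Steklov eigenvalue inequalities give
\begin{equation}\label{eq:two}
\int_{\Sph^n_+}|\tilde\phi|^2\le\frac En,\qquad 1-s^2=\int_{\Sph^{n-1}}|\tilde\phi|^2\le\frac E{\sigma_n}.
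\end{equation}

Now test \eqref{eq:link} with
\[
f=s\tilde\phi-(1-s^2)\psi a ,
\]
where $\psi$ is the function in \eqref{eq:psi}. On the equator, $f=s\phi-a$, so $\int|f|^2\dd\nu=(1+s^2)E$. On the right side of \eqref{eq:link}, the cross terms vanish because $\psi$ is constant on parallels. With $\beta$ from \eqref{eq:beta}, we obtain
\[
(1+s^2)E\le s^2E+s^2b\int|\tilde\phi|^2+(1-s^2)^2\beta .
\]
By \eqref{eq:two},
\[
E\le\Big(s^2\,\frac bn+(1-s^2)\frac\beta{\sigma_n}\Big)E .
\]
Both fractions are less than one by \eqref{eq:key}. Hence $E=0$, which proves (c). \qed

\subsubsection{Theorems~\ref{thm:laplace}(ii) and~\ref{thm:steklov}(ii)}

By parts (i), we may regard $u$ as a map into some $\R^N$. Near $\partial\Omega$ we use Fermi coordinates, in which the evenly reflected metric is Lipschitz.

\emph{Step 1: smoothness outside $\sing u$.} In the Laplace case, $u$ solves $\Delta u=|\dd u|^2u$, and so does its even reflection.

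In the Steklov case, write $u=e^sv$ with $|v|=1$ near a boundary point where $u$ is continuous. Then $s=0$ on $\partial\Omega$, and
\[
\Delta s=|\dd s|^2-|\dd v|^2,\qquad \Delta v=|\dd v|^2v+2\langle\dd s,\dd v\rangle,\qquad \dn v=0 .
\]
The last two relations hold weakly. They follow by testing \eqref{eq:pair} with $e^{-s}(\zeta-(\zeta\cdot v)v)$, which is orthogonal to $u$. Reflect $s$ oddly and $v$ evenly.

In both cases, we get a continuous solution of a system with quadratic growth in the gradient. It is $C^{1,\alpha}$ by Section~\ref{sec:elliptic}. Schauder estimates for the Dirichlet and Neumann problems then give smoothness up to the boundary.

In the Steklov case, $u$ is nonconstant because $\mu\ne0$. Thus $|u|^2$ is a nonconstant subharmonic function that equals its maximum $1$ on $\partial\Omega$. By Hopf's lemma, the density $\frac12\dn|u|^2$ of $\mu$ is positive outside $\sing u$.

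\emph{Step 2: compactness.} Let $(u_j,\mu_j)$ be $\R^N$-valued stable pairs on a fixed standard ball, for smoothly converging metrics. By \eqref{eq:cacc} and stability, the energies and masses are locally bounded. Pass to a subsequence with $u_j\to u_\infty$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, and with $\mu_j\to\mu_\infty$ weakly.

Then $|u_\infty|=1$ on $X$, so $u_j\cdot(u_j-u_\infty)=\frac12|u_j-u_\infty|^2$ $\mu_j$-a.e. For a cutoff $\eta$, the equation and stability give
\[
\int\eta^2|\dd(u_j-u_\infty)|^2=\frac12\int\eta^2|u_j-u_\infty|^2\dd\mu_j+o(1)\le\frac12\int\eta^2|\dd(u_j-u_\infty)|^2+o(1).
\]
The convergence is therefore strong in $H^1_{\rm loc}$; compare \cite{HW,KS}.

Stability passes to the limit on Lipschitz test functions. The $\mu_j$ are uniformly bounded forms, so approximating $u_\infty$ by Lipschitz maps shows that the equation passes to the limit too. Thus $(u_\infty,\mu_\infty)$ is a stable pair. By Proposition~\ref{prop:eps} and strong convergence, a limit of singular boundary points of the $u_j$ is a singular point of $u_\infty$. The same holds for interior points.

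\emph{Step 3: dimension reduction.} In Fermi coordinates centered at a boundary point, radial fields are tangent to the boundary. Hence \eqref{eq:stat} gives the usual monotonicity formula: for small $r<R$,
\[
\exp(CR)\,e(0,R)-\exp(Cr)\,e(0,r)\ge c\int_{D_R\setminus D_r}|x|^{2-d}|\partial_{|x|}u|^2 .
\]
By Step 2, every blow-up sequence at a boundary point subconverges to a stable cone on $\R^d_+$. The cone is nonconstant if the point is singular.

Suppose that a stable cone is invariant along $j$ boundary directions $y\in\R^j$. Testing with $f(x)\chi(y/L)$ and letting $L\to\infty$ shows that it induces a stable cone on $\R^{d-j}_+$. By Theorem~\ref{thm:cones}, a nonconstant such cone has $d-j\ge m_0$, where $m_0=8$ in the Laplace case and $m_0=7$ in the Steklov case.

We now apply Federer's argument, as in \cite{SU1}. Suppose that $\Hm^s(\sing u\cap\partial\Omega)>0$. Blow up at a point where this set has positive upper $\Hm^s_\infty$-density. By Step 2, the boundary singular set of the resulting cone has positive $\Hm^s$-measure. If the cone is invariant along a boundary subspace of dimension $j<s$, blow up again at such a density point outside this subspace. The new cone has at least $j+1$ invariant boundary directions. After finitely many steps, we reach a nonconstant cone with $j\ge s$. Therefore $s\le d-m_0$.

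If singular boundary points $p_i\ne p$ converge to $p$, blow up at $p$ with scales $|p_i-p|$. The cone has a singular boundary point other than its vertex, and one more blow-up gives $j\ge1$. This is impossible if $d=m_0$, so in that dimension the boundary singular set is finite.

In the interior, the same argument with Theorem~\ref{thm:cones}(a) gives the bound $d-7$, and discreteness for $d=7$. In the Laplace case with $d=7$, the compact set $\sing u$ misses $\partial\Omega$ and is therefore finite. \qed

\subsubsection{Theorem~\ref{thm:sharp}}

\emph{Step 1: a singular pair on $\Sph^7_+$.} Write points as $(x,y,z)\in\R^6\times\R\times[0,\infty)$. With $G$ from Section~\ref{sec:hemi} for $n=6$, set
\[
u(x,y,z)=\frac{15}8\,G(\theta)\frac x{|x|},
\]
where $\theta$ is the angle between $(x,z)$ and the positive $z$-axis. This map is $0$-homogeneous and harmonic in $\{z>0\}\subset\R^8$, so its restriction to $\Sph^7_+$ is harmonic. It belongs to $H^1(\Sph^7_+)$, satisfies $|u|\le1$, and is smooth except at the two points $(0,\pm1,0)$. On the boundary, $u=x/|x|$ and $\dn u=\frac{15}8|x|^{-1}u$. Put $\mu=\frac{15}8|x|^{-1}$.

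Use coordinates $(x,z)=\vartheta\cos s$, $y=\sin s$, with $\vartheta\in\Sph^6_+$. For $\varphi$ vanishing near the two singular points,
\[
Q(\varphi)=\int_{-\pi/2}^{\pi/2}\Big(\cos^6s\,\|\partial_s\varphi\|^2_{L^2(\Sph^6_+)}+\cos^4s\;q(\varphi(s,\cdot))\Big)\dd s,
\qquad q(f)=\int_{\Sph^6_+}|\dd f|^2-\frac{15}8\int_{\Sph^5}f^2 .
\]
Since $\frac{15}8=\sigma_6$, the form $q$ has exactly one negative eigenvalue in $L^2(\Sph^6_+)$. Let $f_0$ be a normalized eigenfunction for it. The positive solution in \eqref{eq:psi} shows that $\int|\dd f|^2+6\int f^2\ge2\int_{\Sph^5}f^2$. As $2>\frac{15}8$, that eigenvalue is at least $-6$.

Write $\int_{\Sph^6_+}\varphi f_0=\chi(s)/\cos^2s$. Discarding the nonnegative contribution of the other eigenfunctions and integrating by parts, we get
\[
Q(\varphi)\ge\int_{-\pi/2}^{\pi/2}(\chi'^2-8\chi^2)\cos^2s\,\dd s .
\]
The right side is the form of $\Delta-8$ on zonal functions on $\Sph^3$, where $\Delta$ has simple eigenvalues $0,3,8,\dots$. So $Q$ has index at most $2$, and $Q(\varphi)\ge-8\|\varphi\|^2_{L^2}$. The latter bound shows that $\mu$ is a bounded form on $H^1$.

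Points have zero capacity. Hence these conclusions hold on all of $H^1$, and $(u,\mu)$ is a pair. It follows that $\lambda_2(\mu)\ge1$, and so $\bl_2(\mu)\ge\mu(\Sph^6)=E[u]$. By Lemmas~\ref{lem:index} and~\ref{lem:stable} and a partition of unity, $u$ is stationary.

\emph{Step 2: conformal deformations.} For $p$ in the open unit ball of $\R^7=\{z=0\}$, the map
\[
\gamma_p(\xi)=p+(1-|p|^2)\frac{\xi+p}{|\xi+p|^2}
\]
is a conformal automorphism of $\Sph^7_+$. We claim that
\begin{equation}\label{eq:conf}
E[u\circ\gamma_p]\le E[u].
\end{equation}
The argument is that of Ramanathan \cite{Ram} for closed spheres. Write $p=-\tanh(s/2)\,v$ with $|v|=1$ and $s\ge0$, and put $\ell(\xi)=v\cdot\xi$. A change of variables gives
\[
E[u\circ\gamma_p]=\int h_s(\ell)|\dd u|^2,\qquad h_s(\ell)=(\cosh s+\ell\sinh s)^{-5}.
\]
One checks that $\partial_sh_s=(1-\ell^2)h_s'-5\ell h_s$, where the prime denotes $\partial_\ell$. By \eqref{eq:statsphere} with $n=7$, the $s$-derivative of the energy is $2\int h_s'|\dd u(\nabla\ell)|^2\le0$. This proves \eqref{eq:conf}.

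\emph{Step 3: maximality.} Let $\nu$ be a nonatomic probability measure on $\Sph^6=\partial\Sph^7_+$ with $\lambda_2(\nu)>0$. By \cite[Proposition 2.2 and Corollary 2.5]{V2}, $\nu$ is a bounded form, and there is $\varphi_1\in H^1$ such that
\begin{equation}\label{eq:var}
\lambda_2(\nu)\int\varphi^2\dd\nu\le\int|\dd\varphi|^2\quad\text{whenever}\quad\int\varphi\,\dd\nu=\int\varphi\varphi_1\,\dd\nu=0 .
\end{equation}
For $a\in\Sph^6$, let $u_a$ be the rotated copy of $u$ with singular points $\pm a$ and values in $a^\perp\subset\R^7$. On the boundary, $u_a(\xi)=\pi_a\xi/|\pi_a\xi|$, where $\pi_a$ is the orthogonal projection onto $a^\perp$. Define
\[
\Phi_1(p,a)=\int\big(u_a\circ\gamma_p+(a\cdot\gamma_p)a\big)\dd\nu\in\R^7,\qquad
\Phi_2(p,a)=\int(u_a\circ\gamma_p)\varphi_1\,\dd\nu\in T_a\Sph^6 .
\]
Since $\nu$ has no atoms, both maps are continuous by dominated convergence. For $\xi\in\Sph^6\setminus\{\pm a\}$,
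\[
\big(u_a(\xi)+(a\cdot\xi)a\big)\cdot\xi=|\pi_a\xi|+(a\cdot\xi)^2\ge1 .
\]
Hence $\Phi_1\cdot p\ge1-\sqrt2\int|\gamma_p-p|\,\dd\nu$. The last integral tends to zero uniformly as $|p|\to1$, again because $\nu$ has no atoms.

So, for $r$ close to $1$, $(\Phi_1,\Phi_2)$ is a vector field on $\{|p|\le r\}\times\Sph^6$ that points outward along the boundary. This manifold has Euler characteristic $2$, so the field has a zero by the Poincar\'e--Hopf theorem. At the zero, all components of $u_a\circ\gamma_p$ are admissible in \eqref{eq:var}. Summing over them and using \eqref{eq:conf} gives $\lambda_2(\nu)\le E[u]$. Thus $\mu$ is a maximizer, which proves (i) for $d=7$.

\emph{Step 4: products.} Let $(\Omega_0,\mu_0)$ be either the example just constructed or $(\Sph^7,6|x|^{-2})$. In the second case, \cite[Theorems 1.6 and 1.8]{V1} state that $\mu_0$, which is induced by $x/|x|$, has index $2$ and maximizes $\bl_2$ among all nonatomic measures. In both cases, $\lambda_2(\mu_0)=1$, and the associated form satisfies $Q_0\ge-C\|\cdot\|_{L^2}^2$ by Lemma~\ref{lem:index}(b).

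Take $F$ so small that its first nonzero Neumann eigenvalue exceeds $C$, and let $\mu$ be the product of $\mu_0$ with the volume measure of $F$. In the expansion in eigenfunctions of $F$, every nonconstant mode contributes nonnegatively to $Q$. So $Q$ has index at most $2$, and $\bl_2(\mu)\ge|F|\,\bl_2(\mu_0)$.

Conversely, let $\nu$ be a competitor on $\Omega_0\times F$ with $\lambda_2(\nu)>0$. It is a bounded form on $H^1$ \cite[Proposition 2.9]{V3}. It therefore gives no mass to the fibers $\{\xi\}\times\overline F$, which have zero capacity. Its projection $\nu_0$ to $\overline{\Omega}_0$ is thus nonatomic. Testing with functions that are constant along $F$ gives
\[
\bl_2(\nu)\le|F|\,\bl_2(\nu_0)\le|F|\,\bl_2(\mu_0).
\]
Hence $\mu$ is a maximizer. Its singular set consists of two copies of $\overline F$. In case (ii), this set meets the boundary in two copies of $\partial F$. \qed

\subsection{Abstract setting}

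\subsubsection{Theorem~\ref{thm:clarke}}

By the definition of $\lambda$, the spectral subspace of $S$ for $(\lambda,\infty)$ has dimension $j\le k-1$, and $\dim E_\eps\ge k-j$. Take $\eps$ so small that $S$ has no spectrum in $(\lambda,\lambda+4\eps)$. For a self-adjoint $T$, put
\[
m_\eps(T)=\sup\{\langle Tx,x\rangle:x\in E_\eps,\ \|x\|=1\}.
\]
The right side in Theorem~\ref{thm:clarke} is a decreasing intersection of weak-$*$ compact convex sets, so its support function is $m(T)=\lim_{\eps\to0}m_\eps(T)$. The support function of $\partial_c\lambda_k(S)$ is, by definition,
\[
\lambda_k^\circ(S;T)=\limsup_{S'\to S,\ \tau\downarrow0}\frac{\lambda_k(S'+\tau T)-\lambda_k(S')}\tau .
\]
We show that these two functions agree.

On $E_\eps^\perp$ we have $(S-\lambda)^2\ge\eps^2$. Splitting $H=E_\eps\oplus E_\eps^\perp$ and using Young's inequality, we find $C=C(\eps,T)$ with $T\le m_\eps(T)+\eps+C(S-\lambda)^2$. Hence, for $S'$ close to $S$,
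\[
T\le m_\eps(T)+2\eps+C(S'-\lambda)^2 .
\]
For small $\tau$, the function $f(s)=s+\tau C(s-\lambda)^2$ is increasing on a fixed interval containing the spectra of these $S'$. So $\lambda_k(f(S'))=f(\lambda_k(S'))$. By monotonicity of $\lambda_k$,
\[
\lambda_k(S'+\tau T)\le\lambda_k(S')+\tau\big(m_\eps(T)+2\eps+C(\lambda_k(S')-\lambda)^2\big).
\]
Letting $S'\to S$ and then $\eps\to0$ gives $\lambda_k^\circ(S;T)\le m(T)$.

For the converse, fix a unit vector $x\in E_\eps$ and a subspace $L\subset E_\eps\cap x^\perp$ of dimension $k-j-1$. Define $S'$ to be $S$ on $E_\eps^\perp$ and $\lambda+2\eps P_L+\eps P_x$ on $E_\eps$, where $P_L$ and $P_x$ are the orthogonal projections onto $L$ and the span of $x$. Then $\|S'-S\|\le3\eps$, and $\lambda_k(S')=\lambda+\eps$ is a simple isolated eigenvalue with eigenvector $x$. The derivative of $\lambda_k$ at $S'$ in the direction $T$ is therefore $\langle Tx,x\rangle$. Choosing $x$ almost optimal for $m_\eps(T)$ and letting $\eps\to0$ gives $\lambda_k^\circ(S;T)\ge m(T)$. \qed

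\end{document}
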